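\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts,dsfont,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\ras}{r_{\text{a.s.}}}
\newcommand{\rasf}{r_{\text{a.s.,fb}}}
\newcommand{\rmv}{r_{\text{m.v.}}}
\newcommand{\rmvf}{r_{\text{m.v.,fb}}}

\begin{document}

\title{Optimal Second-Order Feedback Coding\\ Through Cost Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the second-order coding rate of every discrete memoryless channel (DMC) with feedback under the almost-sure cost constraint. This rate was known for simple-dispersion channels with positive dispersion, where Mahmood and Wagner showed that feedback gives no gain. In general it is the value of a Gaussian control problem with a cost budget, which we approximate by a recursion with an explicit convergence rate. Timid/bold coding at the threshold cost is not always optimal, since the encoder can gain by spending its budget unevenly over time. We give closed-form upper and lower bounds, and a necessary and sufficient condition for each to be attained. The method also gives the rates under mean and variance cost constraints. It shows that cost variability strictly helps on every DMC with an active cost constraint, with or without feedback.
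\end{abstract}

\section{Introduction}

At a fixed error probability $\epsilon$, the best rate of a channel code of length $n$ differs from the capacity by $O(n^{-1/2})$. The coefficient of $n^{-1/2}$ is the second-order coding rate (SOCR) \cite{hayashi,ppv}. Feedback does not change the capacity of a DMC, but it can change the SOCR \cite{wsa}.

Suppose that input letter $a$ has cost $c(a)$. The almost-sure (a.s.) cost constraint is
\begin{align}
\frac1n\sum_{k=1}^n c(X_k)\le\Gamma\quad\text{almost surely}, \label{as}
\end{align}
and the mean and variance (m.v.) constraints of \cite{mwmv} are
\begin{align}
\E\Big[\frac1n\sum_{k=1}^n c(X_k)\Big]\le\Gamma,\qquad
\operatorname{Var}\Big(\frac1n\sum_{k=1}^n c(X_k)\Big)\le\frac Vn. \label{mv}
\end{align}
We write $\ras$ and $\rmv$ for the corresponding SOCRs without feedback, and $\rasf$ and $\rmvf$ for those with feedback. Mahmood and Wagner \cite[Theorems 1 and 2]{mw}, \cite[Theorem 3]{mwmv} proved that
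\begin{align}
\rmvf>\rmv>\rasf=\ras. \label{chain}
\end{align}
The strict inequalities were proved for channels with a unique optimal input distribution. The equality was proved for simple-dispersion channels, those whose optimal inputs all have the same dispersion. In each case the dispersion was assumed positive.

We remove these assumptions and find what replaces (\ref{chain}).
\begin{itemize}
\item Theorem \ref{main} determines all four SOCRs for every DMC.
\item Theorem \ref{closed} places $\rasf$ between two closed forms and says exactly when each is attained.
\item Theorem \ref{hier} shows that cost variability always helps when the constraint is active. It also shows that (\ref{chain}) holds for all $V>0$ if and only if the channel is simple-dispersion with positive dispersion.
\end{itemize}

The natural guess for $\rasf$ is the rate of timid/bold coding \cite{wsa} at cost $\Gamma$. In that scheme the encoder uses the optimal input of least dispersion while it is ahead of its target, and the one of greatest dispersion while it is behind. This guess is false. If the capacity-cost function is affine around $\Gamma$, the encoder can spend at different rates at different times with no first-order loss. The choice between timid and bold is worth most near the end of the block, when most of the noise has been seen. It therefore pays to finish at a cost level where that choice is wide. We call this \emph{cost scheduling}. In Example \ref{ex}, the limiting error probability at capacity is $1/2$ without feedback, about $0.41$ with timid/bold coding at cost $\Gamma$, and $1/4$ with optimal coding.

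\subsection{Related Work}

Hayashi \cite[Theorem 3]{hayashi} found $\ras$, and Kostina and Verd\'u \cite{kv} refined it to third order. For channels without costs, Wagner, Shende and Altu\u{g} \cite{wsa} introduced timid/bold coding, drawing on a control problem solved by McNamara \cite{mcnamara}. Their converse matches their scheme for some channels. Timid/bold coding was adapted to relaxed cost constraints in \cite{mwtb,mwmv}. Non-feedback results under (\ref{mv}) and its generalizations are also available for Gaussian channels \cite{mwg,mwmulti} and classical-quantum channels \cite{cq}. Table \ref{tab} lists the results closest to ours.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Paper & Cost constraint & Class of DMCs & Without feedback & With feedback\\ \hline
\cite{hayashi} & a.s. & general & exact & --\\
\cite{wsa} & none & positive dispersion & -- & upper and lower bounds\\
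\cite{mwmv} & m.v. & unique optimizer, positive dispersion & exact & strict gain\\
\cite{mw} & a.s. & simple, positive dispersion & -- & exact (no gain)\\
This paper & a.s. and m.v. & all & exact & exact\\ \hline
\end{tabular}
\caption{Results on the SOCR of DMCs.}
\label{tab}
\end{table}

Two ingredients of our converse have precedents. Output distributions indexed by the input type appear in \cite{hayashi,ft,wsa,mw}, and we use one for each sub-block. Brownian embedding of the information density appears in the proof of \cite[Theorem 4]{wsa}. To these we add a causal rounding of the sub-block types that respects the budget, and a short delay of the Brownian clock. Together they turn any code into a strategy for the control problem. Continuity in $\epsilon$ is proved by the coupling method of Marton \cite{marton} and Talagrand \cite{talagrand}.

\section{Preliminaries}

Let $W$ be a DMC with finite input alphabet $\mathcal A$ and finite output alphabet $\mathcal B$, in which every output is reachable. Logarithms are natural. The standard normal density and distribution function are $\phi$ and $\Phi$, and $\xi$ denotes a standard normal variable. Let $\Gamma_0$ and $c_{\max}$ be the smallest and largest costs, and put $c(P)=\sum_aP(a)c(a)$. For $g\ge\Gamma_0$ let
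\[
C(g)=\max_{P:\,c(P)\le g}I(P,W),
\]
and let $\Pi_g^*$ be the set of maximizers. The function $C$ is concave. It increases strictly up to a point $\Gamma^*$ and is constant thereafter.

Throughout, $\Gamma\in(\Gamma_0,c_{\max})$. This is the whole range in which (\ref{as}) is neither vacuous nor a mere restriction of the alphabet. Whenever (\ref{mv}) is involved we take $V>0$ and $\Gamma<\Gamma^*$, as in \cite{mw}.

Let $0\le\lambda_+\le\lambda_-<\infty$ be the right and left derivatives of $C$ at $\Gamma$,\footnote{They can differ even when $\Gamma<\Gamma^*$. Let the sender choose a symbol of $\mathbb Z_4$ and one of three additive noises, uniform on $4$, $2$ or $1$ symbols, at costs $0$, $1$ and $3$. Then $C$ has a corner at $1$.} and put
\[
\psi(u)=\min(\lambda_+u,\lambda_-u).
\]
We have $\lambda_+>0$ when $\Gamma<\Gamma^*$. All members of $\Pi^*_\Gamma$ induce the same output distribution $Q^*$, and $Q^*$ has full support. For $Y\sim W(\cdot|a)$, let $D_a$ and $\nu_a$ be the mean and variance of
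\[
i(a,Y)=\log\frac{W(Y|a)}{Q^*(Y)}.
\]
Put $\nu(P)=\sum_aP(a)\nu_a$ and $\nu_{\max}=\max_a\nu_a$.

Codes are as in \cite{mw}. The message is uniform, and with feedback $X_k$ may depend on $Y^{k-1}$. The code may be random. The error probability and the constraints refer to the joint law of the message, the code and the noise. In terms of
\[
U_n=\frac1{\sqrt n}\sum_{k=1}^n\big(c(X_k)-\Gamma\big),
\]
constraint (\ref{as}) reads $U_n\le0$, and (\ref{mv}) reads $\E U_n\le0$, $\operatorname{Var}U_n\le V$. We use $\bullet$ for any of the four settings. Let $M^*_\bullet(n,\epsilon)$ be the largest number of messages at average error probability at most $\epsilon$, and let
\[
r_\bullet(\epsilon)=\liminf_{n\to\infty}\frac{\log M^*_\bullet(n,\epsilon)-nC(\Gamma)}{\sqrt n}.
\]

\subsection{The dispersion polygon}

Let $J$ be the largest closed subinterval of $[\Gamma_0,c_{\max}]$ that has $\Gamma$ in its interior and on which $C$ is affine. If there is none, let $J=\{\Gamma\}$. Define
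\[
K=\{(g,\nu(P)):g\in J,\ P\in\Pi_g^*\},\qquad
V_-(g)=\min_{P\in\Pi^*_g}\nu(P),\qquad V_+(g)=\max_{P\in\Pi^*_g}\nu(P),
\]
and put $\Delta(g)=V_+(g)-V_-(g)$ for $g\in J$. The channel is \emph{simple-dispersion} if $\Delta(\Gamma)=0$ and \emph{compound-dispersion} otherwise.

\begin{lemma}\label{polygon}
For all $a\in\mathcal A$ and $\lambda\in[\lambda_+,\lambda_-]$,
\begin{align}
D_a\le C(\Gamma)+\lambda(c(a)-\Gamma). \label{kkt}
\end{align}
If $g\in J$ and $P\in\Pi_g^*$, then $PW=Q^*$. The set $K$ is a convex polygon, possibly degenerate. There is a continuous map $(g,v)\mapsto P_{g,v}$ on $K$ with $P_{g,v}\in\Pi^*_g$ and $\nu(P_{g,v})=v$.
\end{lemma}
\textit{Proof:} See Appendix \ref{app1}.

Thus $V_-(g)$ and $V_+(g)$ are the usual extreme dispersions at cost $g$. Both are continuous and piecewise affine on $J$. The function $V_-$ is convex and $V_+$ is concave.

\subsection{A Gaussian control problem}

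\begin{definition}
An \emph{$N$-stage strategy} consists of a filtration $\mathcal F_0\subset\dots\subset\mathcal F_N$ and random variables $(g_j,v_j,\xi_j)_{j=1}^N$ such that
\begin{itemize}
\item $(g_j,v_j)$ is $\mathcal F_{j-1}$-measurable and lies in $K$,
\item $\xi_j$ is $\mathcal F_j$-measurable, standard normal and independent of $\mathcal F_{j-1}$,
\item $g_1+\dots+g_N=N\Gamma$ almost surely.
\end{itemize}
Its \emph{outcome} is $Z=\sum_{j=1}^N\sqrt{v_j/N}\,\xi_j$.
\end{definition}

Since $K$ is convex, every strategy satisfies
\begin{align}
V_-(\Gamma)\le\frac1N\sum_{j=1}^Nv_j\le V_+(\Gamma). \label{window}
\end{align}

\begin{definition}
Let $Z$ be an outcome and $U$ a random variable on the same probability space. The pair $(Z,U)$ is \emph{admissible} for the a.s.\ constraint with feedback if $U=0$. It is admissible for the m.v.\ constraints with feedback if $\E U=0$ and $\E U^2\le V$. Without feedback we require in addition that $N=1$ and that $U$ be $\mathcal F_0$-measurable. Define
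\[
\varrho_\bullet(\epsilon)=\sup\big\{r:\ \PP(Z+\psi(U)<r)\le\epsilon\text{ for some admissible }(Z,U)\big\},
\]
and let $\varrho^N_\bullet(\epsilon)$ be the same supremum restricted to $N$ stages.
\end{definition}

These quantities are finite by (\ref{window}) and Chebyshev's inequality.

\section{Main Results}

\subsection{The optimal second-order coding rates}

\begin{theorem}\label{main}
For every DMC, every $\epsilon\in(0,1)$ and each of the four settings,
\[
\log M^*_\bullet(n,\epsilon)=nC(\Gamma)+\sqrt n\,\varrho_\bullet(\epsilon)+o(\sqrt n).
\]
In the two feedback settings, $0\le r_\bullet(\epsilon)-\varrho^N_\bullet(\epsilon)=O\big(\sqrt{(\log N)/N}\big)$ as $N\to\infty$.
\end{theorem}
\textit{Proof:} See Section \ref{pf1}.

Without feedback, the theorem recovers Hayashi's formula
\begin{align}
\ras(\epsilon)=\max\big\{\sqrt{V_-(\Gamma)}\,\Phi^{-1}(\epsilon),\ \sqrt{V_+(\Gamma)}\,\Phi^{-1}(\epsilon)\big\} \label{hay}
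\end{align}
and extends the formula of \cite{mwmv} for $\rmv$ to all DMCs.

\begin{remark}\label{dp}
The rate $\rasf$ depends on the channel only through $K$, and it can be evaluated by dynamic programming. Put $E_0(x,0)=\mathds 1(x>0)$. For $G\in kJ=\{kg:g\in J\}$, put
\[
E_k(x,G)=\min_{(g,v)\in K:\ G-g\in(k-1)J}\E\big[E_{k-1}(x-\sqrt v\,\xi,\,G-g)\big].
\]
This is a finite-horizon lower semicontinuous model \cite[Ch.~8]{bs}, so $\varrho^N_{\text{a.s.,fb}}(\epsilon)=\sup\{r:E_N(\sqrt N r,N\Gamma)\le\epsilon\}$.
\end{remark}

\subsection{Performance improvement through cost scheduling}

For $0\le a\le b$ with $b>0$, define the distribution function
\[
H_{a,b}(x)=\begin{cases}\dfrac{2\sqrt a}{\sqrt a+\sqrt b}\,\Phi\big(x/\sqrt a\big),&x\le0,\\[2ex]
1-\dfrac{2\sqrt b}{\sqrt a+\sqrt b}\,\Phi\big(-x/\sqrt b\big),&x>0,\end{cases}
\]
where the first line is $0$ if $a=0$. The timid/bold rate of \cite[Theorem 2]{wsa}, evaluated at the dispersions for cost $\Gamma$, is
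\[
r_{\text{tb}}(\epsilon)=H^{-1}_{V_-(\Gamma),V_+(\Gamma)}(\epsilon).
\]
For a compound-dispersion channel, define
\[
\kappa=\inf_{g\in J:\,\Delta(g)>0}\frac{V_-(g)}{\Delta(g)},\qquad
\rho=V_-(\Gamma)-\kappa\Delta(\Gamma)\ge0,\qquad
\widetilde H(x)=\E\big[H_{V_-(\Gamma)-\rho,\,V_+(\Gamma)-\rho}(x-\sqrt\rho\,\xi)\big].
\]

\begin{theorem}\label{closed}
Let $\epsilon\in(0,1)$. For a simple-dispersion DMC, including one of zero dispersion, $\rasf(\epsilon)=\ras(\epsilon)$. For a compound-dispersion DMC,
\begin{align}
\ras(\epsilon)<r_{\text{tb}}(\epsilon)\le\rasf(\epsilon)\le\widetilde H^{-1}(\epsilon), \label{sandwich}
\end{align}
and the cases of equality are as follows.
\begin{enumerate}
\item $\rasf(\epsilon)=r_{\text{tb}}(\epsilon)$ if and only if $\rho=0$. Equivalently, $V_-(\Gamma)V_+(g)\le V_+(\Gamma)V_-(g)$ for all $g\in J$.
\item $\rasf(\epsilon)=\widetilde H^{-1}(\epsilon)$ if and only if there are $g',g''\in J$ and $\theta\in(0,1]$ with
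\begin{align}
\Gamma=(1-\theta)g'+\theta g'',\qquad\Delta(\Gamma)=\theta\Delta(g''),\qquad V_-(g'')=\kappa\Delta(g''). \label{split}
\end{align}
\end{enumerate}
\end{theorem}
\textit{Proof:} See Section \ref{pf2}.

Neither criterion depends on $\epsilon$. The first says that timid/bold coding at cost $\Gamma$ is optimal exactly when $\Gamma$ minimizes $V_-/V_+$ over $J$. This is automatic if $C$ is not affine around $\Gamma$. When (\ref{split}) fails, both bounds are strict. We have no closed form in that case, and the rate is given by Theorem \ref{main} and Remark \ref{dp}.

\begin{example}\label{ex}
In this example information is measured in bits. The input is $(s,x)\in\{1,2,3\}\times\mathbb Z_5$. The output is $x$ plus noise modulo $5$, where the noise law and the cost depend on $s$:
\[
\begin{array}{c|c|c|c|c}
s&\text{noise law}&\text{cost}&\text{noise entropy}&\nu_{(s,x)}\\ \hline
1&(1/4,1/4,1/4,1/4,0)&0&2&0\\
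2&(1/2,1/8,1/8,1/8,1/8)&0&2&1\\
3&(1/2,1/4,1/4,0,0)&1&3/2&1/4
\end{array}
\]
The mutual information is the output entropy minus $2-c(P)/2$. Hence $Q^*$ is uniform and $C(g)=\log_25-2+g/2$ on $J=[0,1]$. The polygon $K$ is the triangle with vertices $(0,0)$, $(0,1)$ and $(1,1/4)$.

At $\Gamma=4/5$ we get $V_-(\Gamma)=1/5$, $V_+(\Gamma)=2/5$, $\kappa=0$ and $\rho=1/5$. Condition (\ref{split}) holds with $g'=1$, $g''=0$ and $\theta=1/5$. For independent standard normals $\xi_1,\xi_2$, the function $\widetilde H$ is the distribution function of $(\xi_1+|\xi_2|)/\sqrt5$, which has the law of $\sqrt{2/5}\max(\xi_1,\xi_2)$. Therefore
\[
\rasf(\epsilon)=\sqrt{2/5}\;\Phi^{-1}(\sqrt\epsilon).
\]
The rates $\ras$, $r_{\text{tb}}$ and $\rasf$ vanish at $\epsilon=1/2$, $\sqrt2-1$ and $1/4$, respectively. The optimal schedule spends the whole budget first and plays timid/bold with the free inputs afterwards.
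\end{example}

\subsection{Performance improvement through cost variability}

\begin{theorem}\label{hier}
For every DMC and all $\Gamma\in(\Gamma_0,\Gamma^*)$, $V>0$ and $\epsilon\in(0,1)$:
\begin{enumerate}
\item $\rmv>\ras$;
\item $\rmvf\ge\rasf+\lambda_+\sqrt{V\epsilon/(1-\epsilon)}$;
\item $\rmvf>\rmv$ if and only if $V_+(\Gamma)>0$.
\end{enumerate}
If the channel is compound-dispersion, then $\rmv<\rasf$ for all sufficiently small $V$. The chain (\ref{chain}) holds for all $V>0$ if and only if $V_-(\Gamma)=V_+(\Gamma)>0$.
\end{theorem}
\textit{Proof:} See Section \ref{pf3}.

\section{Proof of Theorem \ref{main}}\label{pf1}

We fix a setting and drop the subscript $\bullet$.

\begin{lemma}\label{cont}
For each $\epsilon\in(0,1)$ there are $A,\delta_0>0$ such that, for all $N$ and $0<\delta\le\delta_0$,
\[
\varrho^N(\epsilon+\delta)\le\varrho^N(\epsilon-\delta)+A\sqrt\delta.
\]
In particular, $\varrho=\sup_N\varrho^N$ is continuous.
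\end{lemma}
\textit{Proof:} See Appendix \ref{app2}.

\subsection{Achievability}

We use the feedback form of Shannon's random coding bound \cite[Lemma 14]{wsa}. Take any causal randomized rule for choosing the inputs, and let $Q_n$ be the resulting law of $Y^n$. For all $R$ and $\gamma>0$, there is a random feedback code with $\lceil e^{nR}\rceil$ messages and the same law of $(X^n,Y^n)$ whose error probability is at most
\begin{align}
\PP\Big(\log\frac{W(Y^n|X^n)}{Q_n(Y^n)}\le nR+\gamma\Big)+e^{-\gamma}. \label{shannon}
\end{align}
If the rule ignores the outputs, the code does not use feedback.

Let $r<\varrho(\epsilon)$. By Lemma \ref{cont}, some admissible pair has $\PP(Z+\psi(U)<r')<\epsilon$ with $r'>r$. In the m.v.\ settings, replace $U$ by its conditional expectation given a fine finite partition of its range, multiplied by a constant slightly below $1$. This changes $U$ arbitrarily little in $L^2$. We may thus assume that $U$ takes finitely many values, that $\E U^2<V$ in the m.v.\ settings, and that
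\begin{align}
\PP(Z+\psi(U)\le r)<\epsilon. \label{slack}
\end{align}

\emph{The input rule.} Use $N$ blocks of length $m=\lfloor(n-n^{3/4})/N\rfloor$ and a last block of length $\ell=n-Nm$, so that $\ell\sim n^{3/4}$. To \emph{send $P$} in a block, round its probabilities down to multiples of the reciprocal block length and give the leftover mass to a cheapest letter. Then transmit a uniformly chosen sequence of the resulting type. Rounding lowers the total cost of the block by a nonnegative amount that is $O(1)$. It changes the block length times the mutual information by $O(\log n)$. Write $t_j$ for the type sent in block $j$, and put
\[
L_j=\sum_{k\in\text{block }j}\log\frac{W(Y_k|X_k)}{t_jW(Y_k)}.
\]
Given $t_j$ and everything before block $j$, the distribution function $F_j$ of $L_j$ depends only on $t_j$.

For $j\le N$, draw $(g_j,v_j)$ from its conditional law under the strategy given $(g_i,v_i,\xi_i)_{i<j}$, and send $P_{g_j,v_j}$. After the block, set
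\[
\xi_j=\Phi^{-1}\big((1-\omega_j)F_j(L_j-)+\omega_jF_j(L_j)\big),
\]
where $\omega_j$ is an independent uniform variable on $[0,1]$. Then $\xi_j$ is exactly standard normal and independent of all that preceded the block, including $(g_j,v_j)$. Also $L_j=F_j^{-1}(\Phi(\xi_j))$, where $F_j^{-1}$ is the quantile function. Finally, draw $U$ from its conditional law given $(g_j,v_j,\xi_j)_{j\le N}$, and send a member of $\Pi^*_{\Gamma+U\sqrt n/\ell}$ in the last block. Without feedback, draw $(g_1,v_1,U)$ at the outset instead. In either case $(g_j,v_j,\xi_j)_{j\le N}$ and $U$ have their prescribed joint law for every $n$.

\emph{Cost.} Since $\sum_jg_j=N\Gamma$, we have $U_n\le U$. This gives (\ref{as}) when $U=0$. If $\Gamma<\Gamma^*$ and $n$ is large, each distribution used meets its cost level with equality. Then $U-U_n=O(n^{-1/2})$ uniformly, which gives (\ref{mv}) for large $n$.

\emph{The output law.} For an output block $y$, let $\widehat Q(y)$ be its largest probability under any i.i.d.\ law. Counting types gives $\sum_y\widehat Q(y)\le(n+1)^{|\mathcal B|}$. Given $t_j$ and the past, the output $Y_{(j)}$ of block $j$ has law at most $(n+1)^{|\mathcal A|}$ times the product law $(t_jW)^\otimes$. Hence
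\[
Q_n(y^n)\le\prod_{j=1}^{N+1}(n+1)^{|\mathcal A|}\widehat Q(y_{(j)}),\qquad
\E\Big[\frac{\widehat Q(Y_{(j)})}{(t_jW)^\otimes(Y_{(j)})}\Big]\le(n+1)^{|\mathcal A|+|\mathcal B|}.
\]
By Markov's inequality, with probability $1-o(1)$,
\begin{align}
\log\frac{W(Y^n|X^n)}{Q_n(Y^n)}\ge\sum_{j=1}^{N+1}L_j-O(\log n). \label{dens}
\end{align}

\emph{The limit.} Fix $j\le N$ and a value of $(g_j,v_j)$. By Lemma \ref{polygon}, $t_jW\to Q^*$, so the terms of $L_j$ are bounded. They are independent given the input sequence. Thus $(L_j-mC(g_j))/\sqrt n$ converges in law to $\mathcal N(0,v_j/N)$, also when $v_j=0$, and the quantile functions converge on $(0,1)$. The law of $(g_j,v_j,\xi_j)$ does not depend on $n$, so
\[
\frac{L_j-mC(g_j)}{\sqrt n}-\sqrt{v_j/N}\,\xi_j\to0\quad\text{in probability}.
\]
Since $C$ is affine on $J$, we have $\sum_{j\le N}mC(g_j)=NmC(\Gamma)$.

Given $U$, the mean of $L_{N+1}$ is
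\[
\ell\,C(\Gamma+U\sqrt n/\ell)+O(\log n)=\ell\,C(\Gamma)+\sqrt n\,\psi(U)+o(\sqrt n).
\]
Its terms are $O(\log n)$, so its conditional variance is $O(\ell\log^2n)=o(n)$. Therefore $(\sum_jL_j-nC(\Gamma))/\sqrt n-Z-\psi(U)\to0$ in probability.

Take $R=C(\Gamma)+r/\sqrt n$ and $\gamma=n^{1/4}$ in (\ref{shannon}). By (\ref{slack}) and (\ref{dens}), the error probability is below $\epsilon$ for large $n$. Hence the SOCR is at least $\varrho(\epsilon)$.

\subsection{Converse}

The next lemma converts input distributions into controls that meet the budget exactly.

\begin{lemma}\label{round}
For each $N$ there is a continuous map $(P_j)_{j=1}^N\mapsto(g_j,v_j)_{j=1}^N$ from $\mathcal P(\mathcal A)^N$ to $K^N$ with the following properties. The pair $(g_j,v_j)$ depends only on $P_1,\dots,P_j$, and $\sum_jg_j=N\Gamma$. Moreover, $v_j=\nu(P_j)$ for all $j$ whenever
\begin{align}
\frac1N\sum_jc(P_j)\le\Gamma\quad\text{and}\quad\frac1N\sum_jI(P_j,W)\ge C(\Gamma). \label{tight}
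\end{align}
\end{lemma}
\textit{Proof:} See Appendix \ref{app3}.

Suppose that for infinitely many $n$ there is a code with error probability at most $\epsilon$ whose message set $\mathcal M$ satisfies $\log|\mathcal M|\ge nC(\Gamma)+\sqrt n\,r$. All limits below are taken along these $n$. Fix $N\ge2$ if there is feedback, and $N=1$ if there is not. Divide the transmission into blocks ending at the times $k_j=\lfloor jn/N\rfloor$. Let $m_j$ be the length of block $j$ and $t_j$ its input type. Let $(g_j,v_j)_j$ be the image of $(t_j)_j$ under Lemma \ref{round}. Put
\[
S_n=\frac1{\sqrt n}\sum_{k=1}^n\big(i(X_k,Y_k)-D_{X_k}\big).
\]

\emph{Step 1: consequences of correct decoding.} For every law $q$ on $\mathcal B^n$,
\begin{align}
\PP\big(\text{correct decoding},\ W(Y^n|X^n)\le|\mathcal M|e^{-n^{1/4}}q(Y^n)\big)\le e^{-n^{1/4}}. \label{vh}
\end{align}
As in \cite{vh}, this follows by fixing the code and summing $q$ over the disjoint decoding sets. Apply (\ref{vh}) to $(Q^*)^{\otimes n}$ and to every product $\prod_j(s_jW)^{\otimes m_j}$ in which the $s_j$ are types. There are polynomially many such products. So, outside an event of probability $o(1)$, correct decoding implies both
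\begin{align}
S_n+\psi(U_n)&\ge r-n^{-1/4}, \label{c1}\\
\sum_j\sum_{a,b}n_j(a,b)\log\frac{W(b|a)}{t_jW(b)}&\ge nC(\Gamma)-O(\sqrt n). \label{c2}
\end{align}
Here (\ref{c1}) uses (\ref{kkt}), and $n_j(a,b)$ counts the occurrences of $(a,b)$ in block $j$.

The difference $n_j(a,b)-m_jt_j(a)W(b|a)$ is a sum of at most $n$ martingale differences bounded by $1$. Its absolute value is therefore at most $n^{2/3}$ with probability $1-o(1)$. The logarithms in (\ref{c2}) are $O(\log n)$ whenever $t_j(a)W(b|a)>0$. Thus (\ref{c2}) gives $\frac1N\sum_jI(t_j,W)\ge C(\Gamma)-o(1)$. Either cost constraint gives $\frac1N\sum_jc(t_j)\le\Gamma+o(1)$ with probability $1-o(1)$.

The function $\max_j|v_j-\nu(P_j)|$ is continuous on the compact set $\mathcal P(\mathcal A)^N$ and vanishes under (\ref{tight}). Hence there is an event $\mathcal E_n$, of probability at least $1-\epsilon-o(1)$, on which (\ref{c1}) holds and, uniformly,
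\begin{align}
\max_j|v_j-\nu(t_j)|=o(1). \label{c3}
\end{align}

\emph{Step 2: embedding.} By Skorokhod's theorem \cite[Theorem 37.6]{billingsley}, a bounded centered variable $\zeta$ has the law of a Brownian motion at a stopping time $\tau$ with $\E\tau=\E\zeta^2$ and $\E\tau^2\le4\E\zeta^4$. Let $B$ be a Brownian motion for a filtration $(\mathcal H_s)$. Let $\mathcal H_0$ contain the message, the randomness of the code and a sequence of independent uniform variables.

We generate the transmission from $B$, starting with $\tau_0=0$. At time $\tau_{k-1}$ the input $X_k=a$ is known. Embed the law of $(i(a,Y)-D_a)/\sqrt n$ as the increment $B(\tau_k)-B(\tau_{k-1})$. Then use the $k$th uniform variable to draw $Y_k$ from $W(\cdot|a)$ conditioned on this value. The code and channel keep their joint law, and $S_n=B(\tau_n)$.

The process $\tau_k-\frac1n\sum_{i\le k}\nu_{X_i}$ is a martingale with second moment $O(1/n)$. After removing an event of probability $o(1)$ from $\mathcal E_n$, we therefore get from (\ref{c3}) that
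\begin{align}
\tau_{k_j}=\frac1N\sum_{i\le j}v_i+o(1),\qquad 1\le j\le N, \label{clock}
\end{align}
uniformly on $\mathcal E_n$.

\emph{Step 3: delay.} With feedback, $v_j$ is known only at the end of block $j$, whereas a strategy must choose it in advance. We run the strategy slightly later on the Brownian clock. Put
\begin{align}
h=\frac{\nu_{\max}+1}{N},\qquad\eta=\sqrt{2h\log N},\qquad\sigma_0=h. \label{heta}
\end{align}
For $j=1,\dots,N$, let $t_j'=t_j$ if $\tau_{k_j}\le\sigma_{j-1}$, and let $t_j'$ be a fixed distribution otherwise. Let $(g_j',v_j')$ be obtained from $t_1',\dots,t_j'$ by Lemma \ref{round}, and put $\sigma_j=\sigma_{j-1}+v_j'/N$.

By induction, $(g_j',v_j')$ is $\mathcal H_{\sigma_{j-1}}$-measurable and $\sigma_j$ is a stopping time. By the strong Markov property, $B(\sigma_j)-B(\sigma_{j-1})=\sqrt{v_j'/N}\,\xi_j$ with $\xi_j$ standard normal and independent of $\mathcal H_{\sigma_{j-1}}$. (When $v_j'=0$, adjoin an independent $\xi_j$.) Thus
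\[
Z=B(\sigma_N)-B(h)
\]
is the outcome of an $N$-stage strategy.

On $\mathcal E_n$ and for large $n$, we have $t_j'=t_j$ for all $j$. Indeed, if this holds for the earlier indices, then (\ref{clock}) gives $\sigma_{j-1}-\tau_{k_j}=h-v_j/N+o(1)>0$. It follows that $\sigma_N=\tau_n+h+o(1)$ on $\mathcal E_n$. Since $\sigma_N$ is bounded and Brownian paths are uniformly continuous on bounded intervals, on $\mathcal E_n$ we have
\[
Z=S_n+\big[B(\tau_n+h)-B(\tau_n)\big]-B(h)
\]
up to an error that tends to $0$ in probability. The bracket and $B(h)$ both have law $\mathcal N(0,h)$, and $\Phi(-\eta/\sqrt h)\le1/(2N)$. With (\ref{c1}), this gives for large $n$
\[
\PP\big(Z+\psi(U_n)<r-3\eta\big)\le\epsilon+2/N.
\]
Replace $U_n$ by $U=0$ under (\ref{as}), and by $U=U_n-\E U_n$ under (\ref{mv}). Then $U\ge U_n$, so the bound persists, and $(Z,U)$ is admissible. By Lemma \ref{cont}, for large $N$,
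\begin{align}
r\le\varrho^N(\epsilon+2/N)+3\eta\le\varrho^N(\epsilon)+O\big(\sqrt{(\log N)/N}\big). \label{final}
\end{align}
The implied constant does not depend on $r$. Letting $N\to\infty$ gives $r\le\varrho(\epsilon)$, and (\ref{final}) also gives the stated rate of convergence.

Without feedback, $v_1$ and $U_n$ are $\mathcal H_0$-measurable, so no delay is needed. Take $Z=B(v_1)$ and $U$ as above. Then (\ref{c1}) and (\ref{clock}) give $r-\delta\le\varrho(\epsilon+\delta)$ for every small $\delta>0$, and Lemma \ref{cont} completes the proof.

\section{Proof of Theorem \ref{closed}}\label{pf2}

For a strategy, write $Z_j=\sum_{l\le j}\sqrt{v_l/N}\,\xi_l$. For real $u$, the process $\exp\big(\mathrm iuZ_j+\frac{u^2}{2N}\sum_{l\le j}v_l\big)$ is a bounded martingale. If $\Delta(\Gamma)=0$, then (\ref{window}) shows that every outcome has law $\mathcal N(0,V_+(\Gamma))$. Hence $\rasf=\ras$ in that case.

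From now on $\Delta(\Gamma)>0$. For $0<a<b$ we have $H_{a,b}(x)<\min\{\Phi(x/\sqrt a),\Phi(x/\sqrt b)\}$ for all $x$. Also $H_{0,b}^{-1}(\epsilon)=\sqrt b\,\Phi^{-1}(\frac{1+\epsilon}2)$. Comparison with (\ref{hay}) gives the first inequality in (\ref{sandwich}).

\subsection{The lower bound}

\begin{lemma}\label{ct}
Let $g:[0,1]\to J$ be a deterministic step function with integral $\Gamma$. Let $(M_t)_{t\le1}$ be a continuous martingale with $M_0=0$ and $\langle M\rangle_t=\int_0^tv(s)\,ds$, where $(g(s),v(s))\in K$. If $\PP(M_1<r)\le\epsilon$, then $r\le\rasf(\epsilon)$.
\end{lemma}

\textit{Proof:} By the Dambis--Dubins--Schwarz theorem \cite[Sec.~3.4]{ks}, on an enlarged space $M_t=B(\langle M\rangle_t)$, where $B$ is a Brownian motion and each $\langle M\rangle_t$ is a stopping time of its filtration. Let $(g_j,v_j)\in K$ be the average of $(g(s),v(s))$ over $[\frac{j-1}N,\frac jN]$. Take $h$ and $\eta$ from (\ref{heta}), and put $\sigma_j=h+\langle M\rangle_{j/N}$. Since $\sigma_{j-1}\ge\langle M\rangle_{j/N}$, the value $v_j$ is known at time $\sigma_{j-1}$. As in Step 3 above, $Z=B(\sigma_N)-B(h)$ is an outcome, and $\PP(Z<r-2\eta)\le\epsilon+1/N$. Let $N\to\infty$ and apply Lemma \ref{cont} and Theorem \ref{main}. \hfill$\blacksquare$

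For $0<a\le b$, put $\varsigma(y)=\sqrt b$ for $y>0$ and $\varsigma(y)=\sqrt a$ for $y\le0$. The solution of $d\Lambda_t=\varsigma(\Lambda_t)\,dB_t$ is the oscillating Brownian motion of Keilson and Wellner \cite{kw}; see also \cite[Sec.~2]{lp}. Its transition density at time $1$ is
\begin{align}
p_{a,b}(x,y)=\frac1{\varsigma(y)}\left[\phi\Big(\frac y{\varsigma(y)}-\frac x{\varsigma(x)}\Big)+\operatorname{sgn}(y)\frac{\sqrt a-\sqrt b}{\sqrt a+\sqrt b}\,\phi\Big(\frac{|y|}{\varsigma(y)}+\frac{|x|}{\varsigma(x)}\Big)\right], \label{obm}
\end{align}
and at time $t$ it is $p_{ta,tb}$. Integration gives
\begin{align}
\PP(\Lambda_t>0\mid\Lambda_0=x)=H_{ta,tb}(x). \label{fail}
\end{align}
For $a=0$, let $\Lambda$ be a Brownian motion of variance rate $b$ stopped on entering $(-\infty,0]$. If $b>0$, then (\ref{fail}) still holds, by the reflection principle.

To \emph{play at cost $g$} is to let the deficit $\Lambda_t=r-M_t$ evolve in this way with $(a,b)=(V_-(g),V_+(g))$. Playing at cost $\Gamma$ throughout and applying Lemma \ref{ct} gives $r_{\text{tb}}\le\rasf$.

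\subsection{The upper bound}

Let $\TT_t$ denote convolution with $\mathcal N(0,t)$. Write $H_u=H_{\kappa u,(\kappa+1)u}$ for $u>0$, and $H_0(x)=\mathds 1(x>0)$. For $u>0$, the distributional second derivative of $H_u$ has the form $\alpha_u-\bar\alpha_u$. Here $\alpha_u$ and $\bar\alpha_u$ are nonzero finite positive measures on $(-\infty,0]$ and $(0,\infty)$, respectively. Both have densities, except that $\alpha_u$ is a point mass at $0$ when $\kappa=0$. Direct differentiation gives $\partial_uH_u=\frac\kappa2\alpha_u-\frac{\kappa+1}2\bar\alpha_u$. So for $\beta\in[\kappa,\kappa+1]$,
\[
\mu_{u,\beta}:=\frac\beta2H_u''-\partial_uH_u=\frac{\beta-\kappa}2\,\alpha_u+\frac{\kappa+1-\beta}2\,\bar\alpha_u
\]
is a nonzero positive measure. Differentiating $u\mapsto\TT_{\beta(w-u)}H_u$ yields, for $0\le w'\le w$,
\begin{align}
\TT_{\beta(w-w')}H_{w'}-H_w=\int_{w'}^w\TT_{\beta(w-u)}\mu_{u,\beta}\,du\ \ge0. \label{duhamel}
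\end{align}

Fix a strategy and a number $r$. For $j<N$, let
\[
\bar g_j=\frac{N\Gamma-g_1-\dots-g_j}{N-j}\in J
\]
be the remaining budget per stage. Define
\[
a_j=\Big(1-\frac jN\Big)V_-(\bar g_j),\qquad w_j=\Big(1-\frac jN\Big)\Delta(\bar g_j),\qquad\rho_j=a_j-\kappa w_j\ge0,
\]
with $a_N=w_N=\rho_N=0$. For $j\ge1$ these are $\mathcal F_{j-1}$-measurable.

The number $\bar g_{j-1}$ is a weighted average of $g_j$ and $\bar g_j$. Convexity of $V_-$ and concavity of $V_+$ therefore give
\[
a_{j-1}\le\frac{v_j}N+a_j,\qquad\frac{v_j}N+a_j+w_j\le a_{j-1}+w_{j-1}.
\]
Hence $w_j\le w_{j-1}$, and there is $\beta_j\in[\kappa,\kappa+1]$ such that
\[
\frac{v_j}N+\rho_j=\rho_{j-1}+\beta_j(w_{j-1}-w_j).
\]

Put $\Theta_j=(\TT_{\rho_j}H_{w_j})(r-Z_j)$. Then $\Theta_0=\widetilde H(r)$, $\Theta_N=\mathds 1(Z<r)$, and
\[
\E[\Theta_j\mid\mathcal F_{j-1}]=\big(\TT_{\rho_{j-1}}\TT_{\beta_j(w_{j-1}-w_j)}H_{w_j}\big)(r-Z_{j-1}).
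\]
Applying (\ref{duhamel}) and summing over $j$, we obtain
\begin{align}
\PP(Z<r)-\widetilde H(r)=\E\sum_{j=1}^N\int_{w_j}^{w_{j-1}}\big(\TT_{\rho_{j-1}+\beta_j(w_{j-1}-u)}\,\mu_{u,\beta_j}\big)(r-Z_{j-1})\,du\ \ge0. \label{gap}
\end{align}
By Theorem \ref{main}, $\rasf\le\widetilde H^{-1}(\epsilon)$.

\subsection{Equality in the lower bound}

If $\rho=0$, the two bounds coincide. Suppose that $\rho>0$, and put $(a,b)=(V_-(\Gamma),V_+(\Gamma))$. Then $a>0$ and $\Gamma$ is interior to $J$. The concave function $aV_+(g)-bV_-(g)$ vanishes at $\Gamma$ and is positive somewhere on $J$. It is therefore positive at points arbitrarily close to $\Gamma$. Choose such a point $\hat g$ with $V_-(\hat g)>0$, and put $(\hat a,\hat b)=(V_-(\hat g),V_+(\hat g))$. Then
\begin{align}
\hat a/a<\hat b/b. \label{ratio}
\end{align}

For small $\theta>0$, play at cost $g_\theta=(\Gamma-\theta\hat g)/(1-\theta)\in J$ until time $1-\theta$, and at cost $\hat g$ afterwards. We show that the first phase loses $O(\theta)$ while the second gains an amount of order $\sqrt\theta$. Put
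\[
(a_\theta,b_\theta)=(1-\theta)\big(V_-(g_\theta),V_+(g_\theta)\big)=(a,b)+O(\theta).
\]
By (\ref{obm}) and (\ref{fail}),
\begin{align}
\PP(M_1<r)&=\int H_{\hat a,\hat b}\big(y/\sqrt\theta\big)\,p_{a_\theta,b_\theta}(r,y)\,dy\notag\\
&=H_{a_\theta,b_\theta}(r)+\sqrt\theta\int\big[H_{\hat a,\hat b}(z)-\mathds 1(z>0)\big]\,p_{a_\theta,b_\theta}(r,\sqrt\theta z)\,dz. \label{twophase}
\end{align}
The first term is $H_{a,b}(r)+O(\theta)$. The density in the last integral is uniformly bounded. As $\theta\to0$ it tends to $d/a$ for $z<0$ and to $d/b$ for $z>0$, where
\[
d=\frac{2\sqrt{ab}}{\sqrt a+\sqrt b}\,\phi\Big(\frac r{\varsigma(r)}\Big)>0.
\]
Since $\int_{-\infty}^0\Phi=\phi(0)$, dominated convergence shows that the integral tends to
\[
\frac{2d\,\phi(0)}{\sqrt{\hat a}+\sqrt{\hat b}}\Big(\frac{\hat a}a-\frac{\hat b}b\Big),
\]
which is negative by (\ref{ratio}). At $r=r_{\text{tb}}(\epsilon)$, the value of (\ref{twophase}) is thus below $\epsilon$ for some small $\theta$. It is continuous in $r$, so it stays below $\epsilon$ at a slightly larger $r$. Lemma \ref{ct} gives $\rasf>r_{\text{tb}}$.

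\subsection{Equality in the upper bound}

Suppose that (\ref{split}) holds. Concavity gives $\Delta(\Gamma)\ge(1-\theta)\Delta(g')+\theta\Delta(g'')$. By (\ref{split}) this is an equality and $(1-\theta)\Delta(g')=0$. The corresponding inequalities for $V_-$ and $V_+$ must then be equalities too. It follows that
\[
(1-\theta)V_\pm(g')=\rho,\qquad\theta V_\pm(g'')=V_\pm(\Gamma)-\rho.
\]
Play at cost $g'$ until time $1-\theta$, which adds an $\mathcal N(0,\rho)$ variable to the deficit. Then play at cost $g''$. By (\ref{fail}), $\PP(M_1<r)=\widetilde H(r)$, and Lemma \ref{ct} gives $\rasf=\widetilde H^{-1}(\epsilon)$.

Now suppose that (\ref{split}) has no solution. Consider the compact set of triples $(g',g'',\theta)\in J^2\times[0,1]$ with $\Gamma=(1-\theta)g'+\theta g''$. On it, the continuous nonnegative functions
\[
\Delta(\Gamma)-\theta\Delta(g'')\quad\text{and}\quad\theta\big(V_-(g'')-\kappa\Delta(g'')\big)
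\]
have no common zero. The larger of the two is therefore always at least some $\delta\in(0,\Delta(\Gamma))$. Take $\theta=1-j/N$, $g''=\bar g_j$, and $g'$ equal to the average of $g_1,\dots,g_j$ (arbitrary if $j=0$). This shows that, for every strategy, $w_j>w_0-\delta$ implies $\rho_j\ge\delta$.

The intervals $[w_j,w_{j-1}]$ in (\ref{gap}) tile $[0,w_0]$, where $w_0=\Delta(\Gamma)$. For $u>w_0-\delta$, the subscript of $\TT$ there lies in $[\delta,\nu_{\max}+(\kappa+1)w_0]$. By Kolmogorov's inequality, $\max_j|Z_j|\le2\sqrt{V_+(\Gamma)}$ with probability at least $3/4$. The function $(t,u,\beta,x)\mapsto\TT_t\mu_{u,\beta}(x)$ is continuous and positive for $t,u>0$, so it is bounded away from zero on compact sets. Hence the right side of (\ref{gap}) is bounded below by a positive constant, uniformly over all strategies and over $r$ in any bounded interval. Since $\widetilde H$ is continuous, $\rasf<\widetilde H^{-1}(\epsilon)$.

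\section{Proof of Theorem \ref{hier}}\label{pf3}

We use Theorem \ref{main} and the inequality $\psi(u+s)\ge\psi(u)+\lambda_+s$ for $s\ge0$. For an event $\mathcal E$ of probability $p\in(0,1)$, let $U_{\mathcal E}$ equal $-\sqrt{V(1-p)/p}$ on $\mathcal E$ and $\sqrt{Vp/(1-p)}$ off $\mathcal E$. It has mean $0$ and variance $V$.

\emph{Part 1.} We use the two-point perturbation from the proof of \cite[Theorem 1]{mw}. Taking $\mathcal E\in\mathcal F_0$ with $p<\epsilon$ gives
\[
\rmv(\epsilon)\ge\ras(\epsilon-p)+\lambda_+\sqrt{Vp}.
\]
By (\ref{hay}), $\ras$ is locally Lipschitz. So the right side exceeds $\ras(\epsilon)$ for small $p$.

\emph{Part 2.} If $\PP(Z<r)\le\epsilon$, choose $\mathcal E\supset\{Z<r\}$ of probability $\epsilon$. Off $\mathcal E$ we have $Z+\psi(U_{\mathcal E})\ge r+\lambda_+\sqrt{V\epsilon/(1-\epsilon)}$.

\emph{Part 3.} If $V_+(\Gamma)=0$, every outcome is $0$ and the two rates agree. Let $V_+(\Gamma)>0$ and $r=\rmv(\epsilon)$.

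The laws of $(v_1,U)$ allowed without feedback form a weakly compact set. By the portmanteau theorem, some such law satisfies $\PP(S<r)\le\epsilon$, where $S=Z+\psi(U)$. We may assume that $\PP(v_1>0)>0$. Indeed, if $v_1=0$ almost surely, then $V_-(\Gamma)=0$, and Part 1 gives $r>\ras\ge0$. Then $S<r$ on the event $\{U\le0\}$, which has positive probability, and we can reset $v_1=V_+(\Gamma)$ there at no loss.

Choose $L$ with $\PP(v_1>0,|U|\le L)>0$. Choose $s\in(0,\sqrt V/2)$ with $2Ls+s^2\le3V/4$. The event
\[
\mathcal E=\{r-\lambda_+s\le S<r,\ |U|\le L\}
\]
has probability $p>0$. Replacing $U$ by $U+s\mathds 1_{\mathcal E}$ lowers the probability of falling short of $r$ by $p$. Let $U'$ equal $-\sqrt V/2$ on an independent event of probability $p$, and $U+s\mathds 1_{\mathcal E}$ elsewhere. Then $\PP(Z+\psi(U')<r)\le\epsilon$, and
\[
\E U'\le p\big(s-\sqrt V/2\big)<0,\qquad\E U'^2\le(1-p)V+p(2Ls+s^2)+pV/4\le V.
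\]
The pair $(Z,U'-\E U')$ is admissible with feedback, so $\rmvf\ge r+\lambda_+|\E U'|>r$.

\emph{The last two claims.} Chebyshev's inequality gives $\PP(U>V^{1/3})\le V^{1/3}$. So for small $V$,
\[
\rmv(\epsilon)\le\ras(\epsilon+V^{1/3})+\lambda_+V^{1/3}.
\]
As $V\to0$, the right side tends to $\ras(\epsilon)$. For a compound-dispersion channel this is smaller than $\rasf(\epsilon)$, by Theorem \ref{closed}. The criterion for (\ref{chain}) now follows from Parts 1 and 3 and Theorem \ref{closed}.

\appendices

\section{Proof of Lemma \ref{polygon}}\label{app1}

Let $\lambda\in[\lambda_+,\lambda_-]$ and $P^*\in\Pi^*_\Gamma$. For every $P$,
\[
I(P,W)-\lambda c(P)\le C(c(P))-\lambda c(P)\le C(\Gamma)-\lambda\Gamma\le I(P^*,W)-\lambda c(P^*).
\]
So $P^*$ maximizes $I(P,W)-\lambda c(P)$, with value $C(\Gamma)-\lambda\Gamma$. The Kuhn--Tucker conditions for this maximum give (\ref{kkt}).

Let $\delta_a\ge0$ be the slack in (\ref{kkt}). For $g\in J$ we have $C(g)=C(\Gamma)+\lambda(g-\Gamma)$, and hence
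\[
C(g)-I(P,W)=\lambda(g-c(P))+\sum_aP(a)\delta_a+D(PW\|Q^*).
\]
Thus $P\in\Pi_g^*$ if and only if $c(P)\le g$ and all three terms vanish. The last term vanishes exactly when $PW=Q^*$. These conditions are linear in $(g,P)$, so they define a polytope, and $K$ is a linear image of it. To obtain $P_{g,v}$, triangulate $K$, choose a preimage of each vertex and interpolate affinely.

\section{Proof of Lemma \ref{cont}}\label{app2}

Let $(Z,U)$ be admissible with $N$ stages. Put $S=Z+\psi(U)$, and suppose that $\PP(S<r)\le\epsilon+\delta$. We must show that $r-A\sqrt\delta\le\varrho^N(\epsilon-\delta)$, so we may assume that $\PP(S<r)>\epsilon-\delta$.

Reweight $\PP$ by one constant on $\{S<r\}$ and by another on its complement, to get a law $\PP'$ with $\PP'(S<r)=\epsilon-2\delta$. For small $\delta$ and a constant $A_1$ depending only on $\epsilon$,
\[
\Big|\frac{d\PP'}{d\PP}-1\Big|\le A_1\delta,\qquad D(\PP'\|\PP)\le A_1^2\delta^2.
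\]

Let $\pi_j$ be the conditional law of $\xi_j$ given $\mathcal F_{j-1}$ under $\PP'$. It has no atoms. Put $\xi_j'=\Phi^{-1}\big(\pi_j((-\infty,\xi_j])\big)$. Under $\PP'$, the variables $(g_j,v_j,\xi_j')$ form a strategy with the same filtration. Call its outcome $Z'$.

Talagrand's inequality \cite{talagrand} states that the monotone coupling of a law $\pi$ on $\mathbb R$ with $\mathcal N(0,1)$ has mean square distance at most $2D(\pi\|\mathcal N(0,1))$. With the chain rule for divergence, it gives
\[
\E'\sum_j(\xi_j-\xi_j')^2\le2\sum_j\E'D\big(\pi_j\|\mathcal N(0,1)\big)\le2D(\PP'\|\PP).
\]
By the Cauchy--Schwarz inequality and (\ref{window}), $\E'(Z-Z')^2\le2V_+(\Gamma)A_1^2\delta^2$.

Put $U'=(U-\E'U)/(1+A_1\delta)$, which is $0$ in the a.s.\ settings. In the m.v.\ settings, $|\E'U|\le A_1\delta\sqrt V$ and $\E'U^2\le(1+A_1\delta)V$. So $(Z',U')$ is admissible under $\PP'$, and $\E'(U-U')^2=O(\delta^2)$.

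Since $\psi$ is Lipschitz, $S'=Z'+\psi(U')$ satisfies $\E'(S-S')^2\le A^2\delta^2$, where $A$ depends neither on $N$ nor on the pair. Chebyshev's inequality now gives
\[
\PP'\big(S'<r-A\sqrt\delta\big)\le(\epsilon-2\delta)+\delta=\epsilon-\delta.
\]

\section{Proof of Lemma \ref{round}}\label{app3}

Write $c_j=c(P_j)$, $G_0=N\Gamma$ and $G_j=G_{j-1}-g_j$. Let $g_j$ be the point nearest to $c_j$ in the interval
\[
J_j=\{g\in J:\ G_{j-1}-g\in(N-j)J\}.
\]
Let $v_j$ be the point of $[V_-(g_j),V_+(g_j)]$ nearest to $\nu(P_j)$. By induction $G_{j-1}\in(N-j+1)J$, so $J_j$ is nonempty and $G_N=0$. The endpoints of these intervals vary continuously, so the map is continuous. It is causal by construction.

Assume (\ref{tight}), and let $\bar c$ be the average of the $c_j$. Then
\[
C(\Gamma)\le\frac1N\sum_jI(P_j,W)\le\frac1N\sum_jC(c_j)\le C(\bar c)\le C(\Gamma).
\]
Equality holds throughout. So $P_j\in\Pi^*_{c_j}$, and $C$ is affine on the convex hull of the $c_j$. It suffices to show that $P_j\in\Pi^*_{g_j}$.

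If $\Gamma\le\Gamma^*$, then $\bar c=\Gamma$. Either every $c_j$ equals $\Gamma$, or $\Gamma$ is interior to their convex hull. In both cases all $c_j$ lie in $J$, and $g_j=c_j$ by induction.

If $\Gamma>\Gamma^*$, then every $P_j$ achieves the unconstrained capacity, and $c_j\in J=[\Gamma^*,c_{\max}]$. We only need $g_j\ge c_j$. Suppose that $G_{j-1}\ge\sum_{i\ge j}c_i$, as is true for $j=1$. The right endpoint of $J_j$ is $\min\{c_{\max},G_{j-1}-(N-j)\Gamma^*\}\ge c_j$, so $g_j\ge c_j$. Moreover, either $g_j=c_j$ or $G_j=(N-j)c_{\max}$. In both cases $G_j\ge\sum_{i>j}c_i$, which completes the induction.

\end{document}
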